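\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\medskip\noindent\textbf{\emph{#1}}:}

\title{\textbf{One-parameter discrete-time Calogero-Moser systems:\\ classification of the integrable cases}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the integrable one-parameter deformations of the rational discrete-time Calogero-Moser (CM) system. Both the kinetic and the potential pair forces may be deformed, to all orders in the parameter, by arbitrary rational functions that vanish at infinity. For every number $N\ge2$ of particles there are only two possibilities. Either the deformation is the discrete-time Ruijsenaars-Schneider (RS) system in a moving frame, with $2N-1$ first integrals, commuting flows and the Lagrangian closure relation; or its flows do not commute and its only first integrals with rational coefficients are functions of the total momentum. The system proposed as a new integrable model by Jairuk and Yoo-Kong belongs to the second case. At every nonzero value of its parameter, we show that it has no algebraic first integral independent of the momentum and that no two distinct flows commute.
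\end{abstract}

\section{Introduction}

The rational Calogero-Moser (CM) system \cite{Cal,Mos} consists of $N$ particles on a line with an inverse-square pair potential. It is integrable, and so is its relativistic deformation, the Ruijsenaars-Schneider (RS) system \cite{RS}.

Nijhoff and Pang \cite{NP} found the integrable time discretisation
\begin{equation}\label{NP}
\sum_{k=1}^N\left(\frac1{x_i-\wt x_k}+\frac1{x_i-\ul x_k}\right)=\sum_{k\ne i}\frac2{x_i-x_k}\;,
\end{equation}
where $x_i=x_i(n)$, $\wt x_i=x_i(n+1)$ and $\ul x_i=x_i(n-1)$. Nijhoff, Ragnisco and Kuznetsov \cite{NRK} then discretised the RS system. In a suitable moving frame their equations read
\begin{equation}\label{NRK}
\prod_{k=1}^N\frac{(x_i-\wt x_k+\eta)(x_i-\ul x_k+\eta)}{(x_i-\wt x_k-\eta)(x_i-\ul x_k-\eta)}=\prod_{k\ne i}\frac{x_i-x_k+2\eta}{x_i-x_k-2\eta}\;,
\end{equation}
and they reduce to \eqref{NP} as $\eta\to0$. Both systems have $2N-1$ first integrals. See \cite{UVYY,DGL} for \eqref{NP} and the recent paper of Drozdov \cite{Dro} for \eqref{NRK}.

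Both systems are also multi-dimensionally consistent \cite{YLN,YN}. This means that each comes with a family of Lagrangians $\cL_p$ whose flows commute. If $\wt x$ and $\wh x$ denote the shifts generated by $\cL_p$ and $\cL_q$, the common solutions satisfy the closure relation
\begin{equation}\label{closure}
\cL_p(x,\wt x)+\cL_q(\wt x,\wh{\wt x})-\cL_q(x,\wh x)-\cL_p(\wh x,\wh{\wt x})=0\;.
\end{equation}

Jairuk and Yoo-Kong \cite{JY} proposed a second one-parameter deformation of \eqref{NP},\footnote{Our comments refer to the arXiv version of \cite{JY}. Its section 2 prints a minus sign between the two fractions on the right of \eqref{JY}. Its Lagrangian, its limit $\lambda\to0$ and its section 6 all require the plus sign.}
\begin{equation}\label{JY}
\sum_{k=1}^N\left(\frac1{x_i-\wt x_k}+\frac1{x_i-\ul x_k}\right)=\sum_{k\ne i}\left(\frac1{x_i-x_k+\lambda}+\frac1{x_i-x_k-\lambda}\right),
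\end{equation}
and argued that it is integrable. This raises the question of which deformations of \eqref{NP} are integrable. In continuous time there are rigidity theorems based on functional equations, which assume an integral or a Lax pair of a prescribed form; see \cite{Bra}. We know of no classification in discrete time.

In this work, we answer the question for all deformations by decaying rational pair forces, for every $N\ge2$, and with no bound on the degree of the integrals. The RS system is the only integrable one. In particular, the integrability claim of \cite{JY} does not hold. The proof follows Poincar\'e's perturbative method \cite{Poi}, with the obstruction supplied by the classical summability condition for rational functions \cite{Abr}. A different, Galois-theoretic approach to non-integrability of maps is given in \cite{CR}. The new step is to show that a surviving integral must generate a flow that fixes all $N(N-1)$ complex collision times of the unperturbed motion, and that only the momentum does so.

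In section 2, we define the deformations and state the classification. In section 3, we recall the exact solution in the form we need. Section 4 determines the first integrals, and section 5 treats the commuting flows and the closure relation. In section 6, we pass to a fixed value of the parameter and settle the case \eqref{JY}. Section 7 is a summary, and the appendix describes the collisions.

\section{One-parameter discrete-time CM systems}

Throughout, $N\ge2$ and the positions are complex. With $\Xi(x)=\sum_ix_i$, consider the Lagrangians
\begin{equation}\label{Lag}
\cL(x,y)=-\sum_{i,j}f(y_j-x_i)+\sum_{i\ne j}w(x_i-x_j)\;,\qquad \cL_p=\cL+p\,\bigl(\Xi(x)-\Xi(y)\bigr)\;.
\end{equation}
Put $\phi=f'$ and $\psi=w'$. Only the odd part of $\psi$ contributes, so we take $\psi$ odd. The Euler-Lagrange equations are
\begin{equation}\label{EL}
\sum_{k=1}^N\bigl(\phi(x_i-\ul x_k)-\phi(\wt x_k-x_i)\bigr)=2\sum_{k\ne i}\psi(x_i-x_k)\;.
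\end{equation}
We call \eqref{EL} a \emph{one-parameter CM system} if
\begin{equation}\label{class}
\phi(u)=\frac1u+\sum_{k\ge1}\lambda^k\phi_k(u)\;,\qquad \psi(u)=\frac1u+\sum_{k\ge1}\lambda^k\psi_k(u)\;,
\end{equation}
where $\phi_k$ and $\psi_k$ are rational functions vanishing at infinity. The series need not converge. After dividing $\cL$ by a power series in $\lambda$, we assume $\phi_k=O(u^{-2})$.

The system \eqref{JY} has $\phi=1/u$ and $\psi=u/(u^2-\lambda^2)$. We say that a system is \emph{of RS type} if
\begin{equation}\label{RS}
\phi(u)=\frac1{2\eta}\ln\frac{u-\gamma+\eta}{u-\gamma-\eta}\;,\qquad \psi(u)=\frac1{4\eta}\ln\frac{u+2\eta}{u-2\eta}\;,\qquad \gamma,\ \eta^2\in\lambda\,\C[[\lambda]]\;.
\end{equation}
These expressions are power series in $\gamma$ and $\eta^2$, and $\eta=0$ is allowed. The corresponding equations are \eqref{NRK} for the variables $x_i(n)-n\gamma$.

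\head{The discrete flow} Let $K$ be the field of rational functions of $(x,y)$ that are symmetric in $x$ and, separately, in $y$. Suppose first that $\phi=1/u$ and that $\psi$ is rational. In terms of $Q(z)=\prod_k(z-\wt x_k)$, \eqref{EL} becomes
\[
Q'(x_i)=\rho_i\,Q(x_i)\;,\qquad \rho_i=2\sum_{k\ne i}\psi(x_i-x_k)-\sum_k\frac1{x_i-\ul x_k}\;.
\]
This is a linear system for the $N$ lower coefficients of $Q$. When $\ul x$ is close to $x$, the $\rho_i$ are large and the system is close to a Vandermonde system. It then has a unique solution, with $\wt x$ close to $x$. The same holds backwards in time, so $(\ul x,x)\mapsto(x,\wt x)$ is a birational map of unordered configurations. We write $B$ for this map in the case \eqref{NP}.

At $\lambda=0$, the matrix
\[
H_{ij}(x,y)=\frac{\partial^2\cL}{\partial x_i\partial y_j}=-\frac1{(y_j-x_i)^2}
\]
is generically invertible, as one sees by taking $y$ close to $x$. Hence, for any system \eqref{class}, equation \eqref{EL} can be solved uniquely order by order. This gives a formal map $\Phi=B+O(\lambda)$ acting on $K[[\lambda]]$.

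A \emph{first integral} is a series $I=\sum_{k\ge0}\lambda^kI_k\in K[[\lambda]]$ with $I\circ\Phi=I$. Summing \eqref{EL} over $i$ shows that the total momentum
\[
P=\sum_{i,j}\phi(y_j-x_i)
\]
is a first integral. So is every series $\sum_k\lambda^kR_k(P)$ with rational functions $R_k$. We call these integrals \emph{trivial}.

\head{Two discrete flows} The equations $\pi_i=-\partial\cL_p/\partial x_i$ and $\wt\pi_i=\partial\cL_p/\partial y_i$ define a canonical map $\Phi_p:(x,\pi)\mapsto(y,\wt\pi)$. For $p=0$ it is $\Phi$ in the variables $(x,\pi)$. In general
\begin{equation}\label{conj}
\Phi_p=\tau_{-p}\circ\Phi\circ\tau_p\;,
\end{equation}
where $\tau_p$ adds $p$ to every $\pi_i$. Two steps $x\to\wt x$ and $x\to\wh x$, with parameters $p$ and $q$, start from the same momentum exactly when they satisfy the corner equations
\begin{equation}\label{corner}
\sum_k\bigl(\phi(\wh x_k-x_i)-\phi(\wt x_k-x_i)\bigr)=p-q\;.
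\end{equation}

We can now state the main result.

\begin{thm}\label{main}
For any $N\ge2$ and any one-parameter CM system, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a nontrivial first integral.
\item[(b)] There are $2N-1$ first integrals with functionally independent leading terms.
\item[(c)] The maps $\Phi_p$ and $\Phi_q$ commute for all $p,q$.
\item[(d)] These maps commute, and their common solutions satisfy the closure relation \eqref{closure}.
\item[(e)] The system is of RS type.
\end{enumerate}
\end{thm}

The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are obvious. That (e) implies (b) and (d) is known \cite{NRK,YN,Dro}, and we include short derivations because we need the formulas. The new statements are (a)$\Rightarrow$(e) and (c)$\Rightarrow$(e).

\section{Integrability: the exact solution}

In this section, we write the solution of \cite{NP,NRK} in explicit coordinates. We take $\gamma=0$; a nonzero $\gamma$ is restored by adding $\gamma t$ to every position. For $a,b\in\C^N$ with distinct $a_i$, define $A=\operatorname{diag}(a_i)$ and $X=X(a,b)$ by
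\[
X_{ii}=b_i\;,\qquad X_{ij}=\frac{\eta^2-a_i^2}{a_i-a_j}\quad(i\ne j)\;,
\]
and put
\begin{equation}\label{F}
F(z,t)=\det(z-X-tA)=\prod_i\bigl(z-x_i(t)\bigr)\;.
\end{equation}

\head{The equations of motion} Let $\one$ be the column of ones, $C_\pm=\eta\pm A$ and $R=C_+C_-\one\one^T$. Then $[A,X]=R-C_+C_-$. For $Y=z-X-tA$ this gives
\begin{gather*}
(Y\pm C_\mp)C_\pm=C_\pm Y\pm R\;,\qquad C_\mp(Y\pm C_\pm)=YC_\mp\pm R\;,\\
C_\mp(Y\pm2\eta)C_\pm=C_\pm YC_\mp\pm2\eta R\;.
\end{gather*}
At $z=x_i(t)$ we have $\det Y=0$, and generically $\operatorname{adj}Y=v\,l^T$ with $Yv=0$ and $l^TY=0$. Set
\[
l_0=l^TC_+C_-\one\;,\quad l_\pm=l^TC_\mp\one\;,\quad v_0=\one^Tv\;,\quad v_\pm=\one^TC_\pm^{-1}v\;.
\]
Since $R$ has rank one, the determinants of the three identities give
\begin{equation}\label{dets}
F(x_i\pm\eta,t+1)=\pm l_\pm v_0\;,\quad F(x_i\pm\eta,t-1)=\pm l_0v_\mp\;,\quad F(x_i\pm2\eta,t)=\pm2\eta\,l_\pm v_\mp\;.
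\end{equation}
Therefore
\[
\frac{F(x_i+\eta,t+1)\,F(x_i+\eta,t-1)}{F(x_i-\eta,t+1)\,F(x_i-\eta,t-1)}=-\frac{F(x_i+2\eta,t)}{F(x_i-2\eta,t)}\;,
\]
which is \eqref{NRK}. Taking the logarithm and dividing by $2\eta$ yields \eqref{EL} with the forces \eqref{RS}, including the limit $\eta=0$. Note that $t$ may be complex here.

\head{Coordinates} Let $\eta=0$. Second-order perturbation theory for the eigenvalues of $tA+X$ gives, as $t\to\infty$,
\begin{equation}\label{asym}
x_i(t)=a_it+b_i+\frac{c_i(a)}t+O(t^{-2})\;,\qquad c_i(a)=-\sum_{j\ne i}\frac{a_i^2a_j^2}{(a_i-a_j)^3}\;.
\end{equation}
The expansion converges locally uniformly in $(a,b)$, so it may be differentiated. It shows that $(a,b)\mapsto(x(n),x(n+1))$ has nonzero Jacobian for large $n$. A time shift is the invertible change $b\mapsto b+na$, so the same is true generically for $n=0$.

Moreover, general data $(x(0),x(1))$ determine the orbit, hence $F$, hence the unordered pairs $(a_i,b_i)$. Thus $K$ is the field of rational functions of $(a,b)$ that are invariant under simultaneous permutations, and
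\begin{equation}\label{shift}
B:(a,b)\mapsto(a,b+a)\;.
\end{equation}

For a system of RS type, $(a,b)\mapsto(x(0),x(1))$ is a formal deformation of this change of coordinates. It is therefore invertible, and it turns $\Phi$ into the same map \eqref{shift}. The functions $a_i$ and $b_i/a_i-b_j/a_j$ are invariant and generate a field of transcendence degree $2N-1$. Its symmetric elements prove (e)$\Rightarrow$(b).

\head{The symplectic form} At $\lambda=0$, the map $B$ preserves $P_0=\sum_{i,j}(y_j-x_i)^{-1}$ and
\[
\omega=\sum_id\pi_i\wedge dx_i=\sum_{i,j}H_{ij}\,dx_i\wedge dy_j\;.
\]
We may therefore evaluate both at time $n$ and let $n\to\infty$ in \eqref{asym}. For $i\ne j$, the limits of the terms $(i,j)$ and $(j,i)$ of $\omega$ cancel. We obtain
\[
P_0=\sum_i\frac1{a_i}\;,\qquad \omega=\sum_i\frac{da_i\wedge db_i}{a_i^2}\;.
\]
The translation field $\mathsf T=\sum_i\partial_{b_i}$ and the scaling field $\mathsf E=\sum_i(a_i\partial_{a_i}+b_i\partial_{b_i})$ satisfy
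\begin{equation}\label{TE}
\iota_{\mathsf T}\omega=dP_0\;,\qquad \iota_{\mathsf E}\omega=dD\;,\qquad D=\sum_i\frac{b_i}{a_i}\;.
\end{equation}
Finally, $\C(a,b)$ is a purely transcendental extension of $\C(P_0)$. Hence, for $I\in K$,
\begin{equation}\label{closed}
dI\wedge dP_0=0\quad\Longrightarrow\quad I\in\C(P_0)\;.
\end{equation}

\section{Integrability: the first integrals}

In this section, we prove (a)$\Rightarrow$(e). We need the following description of the complex collisions of the undeformed system, which is proved in appendix A.

\begin{lem}\label{coll}
Let $\eta=0$. There is a nonempty open set $\mathcal U$ of points $(a,b)$ on which $\sum_k\partial c_1/\partial a_k\ne0$ and the following hold.
\begin{enumerate}
\item[(i)] The equations $F=F_z=0$ have exactly $N(N-1)$ solutions $(z_r,t_r)$, and $F_tF_{zz}\ne0$ at each. The $t_r$ are distinct modulo $\Z$. Thus near $t_r$ exactly two roots $s(t)\pm h(t)$ collide, where $s$ and $h^2$ are holomorphic and $h^2$ has a simple zero at $t_r$.
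\item[(ii)] Exactly one of the $2N$ numbers $x_k(t_r\pm1)$ equals $z_r$, say $x_*(t_r+\sigma_r)$ with $\sigma_r=\pm1$. The function $\delta(t)=x_*(t+\sigma_r)-s(t)$ has a simple zero at $t_r$.
\item[(iii)] There are no coincidences $x_i(t)=x_j(t+1)$ other than those in (ii).
\end{enumerate}
All these data depend holomorphically on $(a,b)\in\mathcal U$.
\end{lem}

For use in section 5, we allow the integral to change by a constant at each step.

\begin{prop}\label{key}
Suppose the system is not of RS type. If $I\in K[[\lambda]]$ satisfies $I\circ\Phi-I\in\lambda\,\C[[\lambda]]$, then $I_0\in\C(P_0)$.
\end{prop}

\begin{proof}
\emph{Step 1: comparison with an RS system.} Define $\gamma,\eta^2\in\lambda\,\C[[\lambda]]$ by the expansion at infinity
\[
\phi(u)=\frac1u+\frac\gamma{u^2}+\frac{\gamma^2+\eta^2/3}{u^3}+O(u^{-4})\;.
\]
The function $\phi$ in \eqref{RS} with these parameters has the same three terms. Let $\cL_{RS}$ and $\Phi_{RS}$ be the Lagrangian and the map of that RS system. Up to additive constants, there is $k\ge1$ with
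\[
\cL-\cL_{RS}=\lambda^kS+O(\lambda^{k+1})\;,\qquad S=-\sum_{i,j}f_*(y_j-x_i)+\sum_{i\ne j}w_*(x_i-x_j)\;.
\]
Here $f_*'$ and $w_*'$ are rational and not both zero, $f_*'=O(u^{-4})$, and $w_*'=O(u^{-1})$ is odd. Hence the leading term of $S$ at large distances is either
\begin{equation}\label{S0}
S_0=\beta\sum_{i\ne j}\ln(x_i-x_j)\;,\qquad\beta\ne0\;,
\end{equation}
or, for some $m\ge2$,
\begin{equation}\label{Sm}
S_m=-\alpha\sum_{i,j}(y_j-x_i)^{-m}+\beta\sum_{i\ne j}(x_i-x_j)^{-m}\;,\qquad(\alpha,\beta)\ne(0,0)\;,
\end{equation}
where $\beta=0$ if $m$ is odd and $\alpha=0$ if $m=2$. In the case \eqref{S0} we put $m=0$.

\smallskip
\emph{Step 2: the obstruction.} By hypothesis $I_0\circ B=I_0$. So the rational vector field $\xi$ defined by $\iota_\xi\omega=dI_0$ is $B$-invariant. Its definition gives $\partial I_0/\partial y_j=\sum_i\xi(x_i)H_{ij}(x,y)$. Writing $B(x,y)=(y,\wt y)$ and using the invariance of $\xi$, we get
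\[
\frac{\partial I_0(y,\wt y)}{\partial\wt y_j}=\sum_i\xi(y_i)H_{ij}(y,\wt y)\;.
\]
The new positions under $\Phi$ and $\Phi_{RS}$ differ by $\lambda^k\epsilon+O(\lambda^{k+1})$, where, by the Euler-Lagrange equations,
\[
\sum_jH_{ij}(y,\wt y)\,\epsilon_j=-\frac{\partial S(x,y)}{\partial y_i}-\frac{\partial S(y,\wt y)}{\partial y_i}\;.
\]
Combining the last two equations, we find
\[
I\circ\Phi-I\circ\Phi_{RS}=-\lambda^k\bigl(\xi S+V\circ B-V\bigr)+O(\lambda^{k+1})\;,\qquad V=\sum_i\xi(x_i)\frac{\partial S}{\partial x_i}\in K\;.
\]
Now use the coordinates $(a,b)$ of the RS system, in which $\Phi_{RS}$ is exactly \eqref{shift}, and take the coefficient of $\lambda^k$ in the hypothesis on $I$. A constant can be absorbed because $D\circ B-D=N$. The result is
\begin{equation}\label{cob}
\xi S=J\circ B-J\qquad\text{for some }J\in K\;.
\end{equation}
In the remaining steps $\lambda=\eta=\gamma=0$.

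\smallskip
\emph{Step 3: homogeneous terms.} Scale $(a,b)$, or equivalently $(x,y)$, by a large factor. Every element of $K$ then expands into homogeneous rational components of decreasing degree. Scaling commutes with $B$ and preserves $\omega$. So each component $I^{(d)}$ of $I_0$ is $B$-invariant, and so is its Hamiltonian field $\xi^{(d)}$.

Suppose that $I_0\notin\C(P_0)$. By \eqref{closed}, there is a largest $d$ with $dI^{(d)}\wedge dP_0\ne0$. The fields of higher degree are multiples of $\mathsf T$, so they annihilate every component of $S$. The component of degree $d-m$ of \eqref{cob} is therefore
\[
\xi^{(d)}S_m=J^{(d-m)}\circ B-J^{(d-m)}\;.
\]
From now on we write $\xi$ for $\xi^{(d)}$, and we put $S_m(t)=S_m(x(t),x(t+1))$ and $J(t)=J^{(d-m)}(a,b+ta)$. Then
\begin{equation}\label{sum}
\xi\bigl(S_m(t)\bigr)=J(t+1)-J(t)\;,
\end{equation}
where $\xi$ acts on $(a,b)$ at fixed $t$. Indeed, \eqref{sum} holds for integer $t$ because $\xi$ is $B$-invariant, and both sides are rational in $t$. We work at a generic point of $\mathcal U$.

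\smallskip
\emph{Step 4: $\xi$ fixes the collision times.} Fix $r$. Take the principal parts of both sides of \eqref{sum} at all points of $t_r+\Z$, translate them to $t_r$ and add them. On the right the sum telescopes to zero.

For $m=0$, the sum on the left is $-\beta\,\xi(t_r)/(t-t_r)$, so $\xi(t_r)=0$.

Let $m\ge2$. By Lemma \ref{coll}, the second sum in \eqref{Sm} is regular on $t_r+\Z$ except at $t_r$. The first sum is regular there except at $t_r$ if $\sigma_r=1$, and except at $t_r-1$ if $\sigma_r=-1$. So the sum on the left is the principal part at $t_r$ of $\xi G_r$, where
\[
G_r(t)=-\alpha\sigma_r^m\bigl[(\delta+h)^{-m}+(\delta-h)^{-m}\bigr]+2\beta(2h)^{-m}\;.
\]
Both $\delta$ and $h^2$ have simple zeros at $t_r$. Expanding in $\delta/h$ gives
\[
G_r=\begin{cases}
2m\alpha\sigma_r\,\delta\,h^{-m-1}\bigl(1+O(t-t_r)\bigr), & m\text{ odd},\\[3pt]
2(2^{-m}\beta-\alpha)h^{-m}-\alpha m(m+1)\,\delta^2h^{-m-2}\bigl(1+O(t-t_r)\bigr), & m\text{ even}.
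\end{cases}
\]
There are three cases.
\begin{itemize}
\item If $m$ is odd, then $\alpha\ne0$ and $m\ge3$, and $G_r$ has a pole of order $(m-1)/2$.
\item If $m$ is even and $\beta\ne2^m\alpha$, it has a pole of order $m/2$.
\item If $m$ is even and $\beta=2^m\alpha$, then $\alpha\ne0$, so $m\ge4$, and it has a pole of order $m/2-1$.
\end{itemize}
(The pole would be absent for $m=1$, and for $m=2$ with $\beta=4\alpha$. These are the two directions $\gamma$ and $\eta^2$ that were removed in Step 1.)

In every case $G_r=g\cdot(t-t_r)^{-e}$ with $e\ge1$, where $g$ is holomorphic in $(t,a,b)$ and nonzero at $t_r$. The coefficient of $(t-t_r)^{-e-1}$ in $\xi G_r$ is $e\,g(t_r)\,\xi(t_r)$, and it must vanish. Hence
\begin{equation}\label{fix}
\xi(t_r)=0\qquad\text{for all }r\;.
\end{equation}

\smallskip
\emph{Step 5: $\xi$ acts affinely on the positions.} Apply $\xi$ to $F(z_r,t_r)=0$. By \eqref{fix} and $F_z(z_r,t_r)=0$, the polynomial $\xi F$ vanishes at every $(z_r,t_r)$. Its total degree in $(z,t)$ is at most $N$.

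The curves $F=0$ and $F_z=0$ have degrees $N$ and $N-1$, have no common component, and meet transversally at these $N(N-1)$ points. By B\'ezout's theorem they have no other common point in the projective plane. Max Noether's theorem \cite[\S5.5]{Ful} states that, if two projective plane curves meet transversally, every form vanishing at their common points lies in the ideal generated by their equations. Thus $\xi F$ is a constant multiple of $F$ plus $F_z$ times a polynomial of degree at most one. Since $\xi(x_i(t))=-\xi F/F_z$ at $z=x_i(t)$, we obtain
\begin{equation}\label{affine}
\xi\bigl(x_i(t)\bigr)=\mu\,x_i(t)+\nu t+\kappa\;,
\end{equation}
with $\mu,\nu,\kappa$ independent of $i$ and $t$.

\smallskip
\emph{Step 6: $\xi$ is a translation.} Inserting \eqref{asym} into \eqref{affine} gives
\[
\xi(a_i)=\mu a_i+\nu\;,\qquad \xi(b_i)=\mu b_i+\kappa\;,\qquad \xi(c_i)=\mu c_i\;.
\]
The function $c_1(a)$ is homogeneous of degree one, so the first equation implies $\xi(c_1)=\mu c_1+\nu\sum_k\partial c_1/\partial a_k$. By Lemma \ref{coll}, $\nu=0$. Therefore $\xi=\mu\mathsf E+\kappa\mathsf T$, and \eqref{TE} gives
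\[
dI^{(d)}=\mu\,dD+\kappa\,dP_0\;.
\]
The function $I^{(d)}(a,b+ta)$ is rational and periodic in $t$, hence constant. Evaluating the last equation on the vector $\sum_ia_i\partial_{b_i}$ thus gives $0=\mu N$. It follows that $dI^{(d)}\wedge dP_0=0$ at generic points of $\mathcal U$, and so identically. This contradicts the choice of $d$.
\end{proof}

Now let $I$ be a first integral of a system that is not of RS type. By Proposition \ref{key}, $I_0=R_0(P_0)$ with $R_0$ rational. Then $(I-R_0(P))/\lambda$ is again a first integral. Repeating the argument gives $I=\sum_k\lambda^kR_k(P)$. This proves (a)$\Rightarrow$(e).

\section{Integrability: the closure relation}

In this section, we complete the proof of Theorem \ref{main}.

\head{Systems of RS type} We recover the result of \cite{YLN,YN}. Again we may take $\gamma=0$. Given $p$ and $q$, put
\begin{equation}\label{aprime}
\theta=\frac{\tanh\bigl(\eta(p-q)\bigr)}{\eta}\;,\qquad a_i'=\frac{a_i+\eta^2\theta}{1+\theta a_i}\;,\qquad \Delta=1+\theta A\;.
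\end{equation}
With $A'=\operatorname{diag}(a_i')$, direct substitution gives
\begin{equation}\label{mob}
\Delta(A'\pm\eta)=(1\pm\eta\theta)(A\pm\eta)\;,\qquad X(a',b)=\Delta^{-1}X(a,b)\Delta\;.
\end{equation}
Let $x(n_1,n_2)$ be the eigenvalues of $X(a,b+n_1a+n_2a')$. By section 3 and \eqref{mob}, they solve \eqref{EL} in each direction. By \eqref{dets}, at each lattice site
\[
\exp\Bigl(2\eta\sum_k\phi(\wt x_k-x_i)\Bigr)=-\frac{l_-}{l_+}=\frac{l^T(A+\eta)\one}{l^T(A-\eta)\one}\;.
\]
In the second direction, $A$ is replaced by $A'$ and $l^T$ by $l^T\Delta$. By \eqref{mob}, this multiplies the ratio by $(1+\eta\theta)/(1-\eta\theta)=e^{2\eta(p-q)}$. So the corner equations \eqref{corner} hold, and the four edges at each site define the same momentum. Hence $\Phi_p$ and $\Phi_q$ act as $b\mapsto b+a$ and $b\mapsto b+a'$, and they commute.

The derivative of the left side of \eqref{closure} with respect to a position at any of the four vertices is a difference of two equal momenta. So the left side is independent of $(a,b)$. To evaluate it, let all $b_i-b_j\to\infty$. We normalise $f$ and $w$ so that $f(u)-\ln u$ and $w(u)-\ln u$ vanish at infinity, and we read logarithms modulo $2\pi\mathrm i$. In the limit, the terms with $i\ne j$ cancel within each Lagrangian. The remaining terms depend only on $a$ or $a'$, and they agree on opposite edges. This proves \eqref{closure}, and hence (e)$\Rightarrow$(d).

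\head{The converse} We differentiate with respect to the lattice parameter, as in the spectrality argument of Suris \cite{Sur}. Assume (c). By \eqref{conj}, $\Phi$ commutes with $\Phi^{-1}\circ\tau_{-q}\circ\Phi\circ\tau_q$ for all $q$. Differentiating at $q=0$ shows that the vector field $\Phi^*\Theta-\Theta$ is $\Phi$-invariant, where $\Theta=\sum_i\partial_{\pi_i}$.

The field $\Theta$ has Hamiltonian $\Xi(x)$, and $\Phi$ is canonical. So $\Phi^*\Theta-\Theta$ has Hamiltonian
\[
I=\Xi(y)-\Xi(x)\;,
\]
and its invariance means that $I\circ\Phi-I\in\C[[\lambda]]$. At $\lambda=0$, taking the trace of $X+tA$ gives $I=\sum_ia_i$. This is $B$-invariant, so $I\circ\Phi-I\in\lambda\,\C[[\lambda]]$. For $N\ge2$, $\sum_ia_i$ is not a function of $P_0=\sum_i1/a_i$. By Proposition \ref{key}, the system is of RS type. This proves (c)$\Rightarrow$(e), and Theorem \ref{main} follows.

\section{A fixed value of the parameter}

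Theorem \ref{main} concerns power series in $\lambda$, so it might leave room for \eqref{JY} to be integrable at special values of $\lambda$, $p$ and $q$. In this section, we exclude that possibility.

\begin{thm}\label{fixed}
Let $N\ge2$ and $\phi=1/u$. Let $\psi$ be an odd rational function with $\psi=1/u+O(u^{-3})$ at infinity and $\psi\not\equiv1/u$. Then:
\begin{enumerate}
\item[(i)] every first integral of \eqref{EL} in $K$ is a rational function of $P$, and every algebraic first integral is an algebraic function of $P$;
\item[(ii)] $\Phi_p\circ\Phi_q\ne\Phi_q\circ\Phi_p$ whenever $p\ne q$.
\end{enumerate}
In particular, both statements hold for the system \eqref{JY} at every $\lambda\ne0$.
\end{thm}

\begin{proof}
(i) The forces $1/u$ and $\lambda^{-1}\psi(u/\lambda)$ define a one-parameter CM system. It is not of RS type, because $\phi=1/u$ forces $\gamma=\eta=0$. Its solutions are those of the given system multiplied by $\lambda$. So, if $I\in K$ is an integral of the given system, then $I(x/\lambda,y/\lambda)$ times a suitable power of $\lambda$ is a first integral in $K[[\lambda]]$.

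By Theorem \ref{main}, this integral is trivial. Here $P=P_0$ is homogeneous and independent of $\lambda$, so $dI\wedge dP=0$. By \eqref{closed}, $I\in\C(P)$.

Now let $I$ be algebraic over $K$, and suppose that $I\circ\Phi$ agrees locally with a branch of $I$. Since $\Phi$ is birational, composing the coefficients of the monic minimal polynomial of $I$ with $\Phi$ gives a monic polynomial over $K$ of the same degree that annihilates this branch. The two polynomials coincide. So the coefficients are first integrals, and they lie in $\C(P)$.

(ii) The Lagrangian is that of \eqref{NP} plus $W(x)=\sum_{i\ne j}\bigl(w(x_i-x_j)-\ln(x_i-x_j)\bigr)$. Thus $\Phi_p=B_p\circ\mathcal K_1$, where $B_p$ are the commuting canonical maps of \eqref{NP} and
\[
\mathcal K_s(x,\pi)=(x,\pi+s\nabla W)\;.
\]
If $\Phi_p$ and $\Phi_q$ commute, then $B_p\mathcal K_1B_q=B_q\mathcal K_1B_p$. This says that the canonical map $G=B_q^{-1}B_p=B_pB_q^{-1}$ commutes with $\mathcal K_1$. It then commutes with $\mathcal K_s$ for all integers $s$, and by rationality for all $s$. Hence $G$ preserves the Hamiltonian field of $W$, that is, $G^*dW=dW$.

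By section 5, $G$ acts as $b\mapsto b+a-a'$ with $a_i'=a_i/(1+(p-q)a_i)$. For $p\ne q$ and generic $a$, the numbers $a_i-a_i'$ are distinct. After $n$ steps we therefore have $x_i=n(a_i-a_i')+O(1)$, $\partial W/\partial x_i=O(n^{-3})$, and $dx_i=O(n)$ in the coordinates $(a,b)$. So $dW=(G^n)^*dW\to0$. This contradicts $\psi\not\equiv1/u$.
\end{proof}

It remains to explain why the arguments of \cite{JY} do not conflict with Theorem \ref{fixed}.

\head{The Lax pair} That paper imposes $\wt LM=ML$ with $L_{ij}=(x_i-x_j+\lambda)^{-1}$ and $M_{ij}=(\wt x_i-x_j)^{-1}$. This forces
\[
\operatorname{tr}L^2=\sum_{i,j}\frac1{\lambda^2-(x_i-x_j)^2}
\]
to take the same value at $x$ and $\wt x$. But $x$ and $\wt x$ are free initial data for \eqref{JY}. So the Lax equation implies \eqref{JY}, while the converse fails, and an r-matrix for $L$ yields no integrals of \eqref{JY}. The authors themselves note that their Lax matrix does not supply integrals.

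\head{The exact solution} Their matrix $Y(n)=\Lambda^{-n}Y(0)\Lambda^n+n\lambda$ has eigenvalues $x_i(0)+n\lambda$. These rigid translations do solve \eqref{JY}, but they have $N$ free constants instead of $2N$.

\head{The closure relation} It is derived there from the compatibility of two temporal RS matrices. That compatibility is a property of solutions of the RS system, and it does not follow from \eqref{JY}.

\section{Summary}

We have shown that the rational discrete-time CM system has exactly one family of integrable deformations by decaying rational pair forces, namely the RS system in a moving frame. A single nontrivial first integral, or the commutativity of the flows, already forces maximal superintegrability and the closure relation. Every other deformation keeps only the total momentum. For the system of \cite{JY}, this holds at each nonzero value of the parameter and for each $N\ge2$.

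The decay assumption cannot be dropped. The trigonometric and elliptic systems \cite{NP2,NRK} are integrable, and their expansions contain positive powers of $u$. It would be interesting to extend the classification to such forces. Our results concern integrals that are algebraic, or power series with rational coefficients, and they do not exclude transcendental invariants such as scattering data. The continuous-time model of \cite{JY} is not treated here.

\appendix
\section{The complex collisions of the discrete-time CM system}

In this appendix, we prove Lemma \ref{coll}. It suffices to find one point $(a,b)$ with the stated properties, since the nondegeneracy conditions below are open and the implicit function theorem gives holomorphic dependence.

\head{Choice of the point} Choose $a_1>\dots>a_N>0$ such that $4a_ia_j/(a_i-a_j)^2\notin\Z$ for all $i<j$. Then
\[
\sum_k\frac{\partial c_1}{\partial a_k}=-2\sum_{j\ne1}\frac{a_1a_j(a_1+a_j)}{(a_1-a_j)^3}\ne0\;.
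\]
The lines $z=b_i+a_it$ cross at the times $t_{ij}=-(b_i-b_j)/(a_i-a_j)$, which are distinct linear forms in $b$. Choose $b^0$ such that these times have distinct imaginary parts, and put $b=\Omega\,b^0$ with $\Omega>0$ large.

Move the origin of the $(z,t)$ plane to the crossing of the lines $i<j$. For bounded $(z,t)$, the diagonal entries of $z-X-tA$ with index $k\ne i,j$ are of order $\Omega$, and all other entries are bounded. Divided by the product of these $N-2$ large entries, $F$ converges locally uniformly, with all derivatives, to
\[
F_2(z,t)=(z-a_it)(z-a_jt)+\frac{a_i^2a_j^2}{(a_i-a_j)^2}=(z-a_+t)^2-a_-^2(t^2-t_*^2)\;.
\]
Here $a_\pm=(a_i\pm a_j)/2$ and $t_*=2a_ia_j/(a_i-a_j)^2>0$, so that
\begin{equation}\label{tstar}
a_-^2(2t_*+1)=a_+^2\;.
\end{equation}

\head{Proof of (i)} The polynomial $F_2$ has two collisions, at $\pm(a_+t_*,t_*)$, and $\partial_tF_2\,\partial_z^2F_2\ne0$ at both. They persist for large $\Omega$. Taking all pairs $i<j$ gives $N(N-1)$ collisions of $F$. Their times are distinct modulo $\Z$: within a pair because $2t_*\notin\Z$, and between pairs because the imaginary parts differ. By \eqref{asym}, the discriminant of $F$ in $z$ is not identically zero, so $F$ and $F_z$ have no common component. B\'ezout's theorem shows that there are no further collisions.

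\head{Proof of (ii)} Write \eqref{NP} for the particle $s+h$ and let $t\to t_r$. The right side is $1/h+O(1)$. By (i), the positions $x_k(t\pm1)$ are holomorphic near $t_r$. Since $t-t_r=O(h^2)$, each of them that equals $z_r$ at $t_r$ contributes $1/h+O(1)$ to the left side. The others contribute $O(1)$. So exactly one of them equals $z_r$.

To identify it, consider the collision of $F_2$ at $t_*$. By \eqref{tstar},
\[
F_2(a_+t_*,t_*-1)=4a_-^2t_*\ne0\;,
\]
while $a_+t_*$ is a simple root of $F_2(z,t_*+1)$. Hence $\sigma_r=1$ for large $\Omega$, and $\delta(t)$ converges to
\[
a_+-a_-\sqrt{(t+1)^2-t_*^2}\;.
\]
The derivative of this function at $t_*$ is $-a_-^2(t_*+1)/a_+\ne0$. So the zero of $\delta$ is simple for large $\Omega$. The collision at $-t_*$ follows from the symmetry $(z,t)\mapsto(-z,-t)$ of $F_2$, and it has $\sigma_r=-1$.

\head{Proof of (iii)} By \eqref{asym}, the resultant $\prod_{i,j}\bigl(x_j(t+1)-x_i(t)\bigr)$ is a polynomial in $t$ of degree $N(N-1)$. By (ii), each collision gives it a zero, at $t_r$ or at $t_r-1$, through the two factors whose product is $\delta^2-h^2$. These $N(N-1)$ zeros are distinct by (i). They are therefore simple, and there are no others. Hence no other factor vanishes at any $t$. \qed

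\end{document}
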